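\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\ST}{\mathcal T}
\newcommand{\g}{\gamma}
\newcommand{\vp}{\varphi}

\begin{document}

\title{The Weil-Petersson Hessian of Length by Completing a Square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Wolf's formula for the
Weil-Petersson Hessian of the length of a closed geodesic, simple or
not, on a closed hyperbolic surface. Instead of computing how the
geodesic moves, we expand the length of an arbitrary nearby curve.
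Cauchy's theorem shows that the second-order term is a sum of
nonnegative terms, and completing a square gives the formula. We also
recover an upper bound for the Hessian and Wolpert's theorem that the
square root of length is convex.
\end{abstract}

\maketitle

\section{Introduction}

Wolpert \cite{Wlp87} proved that geodesic length functions are convex
along Weil-Petersson geodesics, and Wolf \cite{Wolf12} accounted for
this convexity by writing the Hessian as a sum of two positive
integrals over the curve. In this note we derive Wolf's formula from a
single Taylor expansion, in which the positivity is visible from the
start.

Throughout, $S$ is a closed oriented surface of genus at least two and
$\ST(S)$ is its Teichm\"uller space. We fix a nontrivial free homotopy
class $[\g]$ of closed curves, which need be neither simple nor
primitive. For a hyperbolic metric $g$, we write $\ell_\g(g)$ for the
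length of the $g$-geodesic in $[\g]$.

\subsection{Statement of the Formula.}
Let $\Gamma(t)$ be a Weil-Petersson geodesic. Represent $\Gamma(0)$ by
a hyperbolic metric $g_0$, with Laplacian $\Delta\le0$, and represent
$\Gamma'(0)$ by a harmonic Beltrami differential $\mu=\bar\Phi/g_0$,
where $\Phi$ is a holomorphic quadratic differential. Put
$\ell(t)=\ell_\g(\Gamma(t))$ and $\ell=\ell(0)$. Let
$\g_0:\mathbb R/\ell\mathbb Z\to S$ be the $g_0$-geodesic in $[\g]$,
parametrized by arclength $s$, and let $d(p,q)$ denote distance in the
circle $\mathbb R/\ell\mathbb Z$.

Along $\g_0$ we regard $\mu$ as the function
$\overline{\Phi(\g_0',\g_0')}$. This is its coefficient in any
conformal coordinate in which $\g_0$ is horizontal. Let $U=U^\Phi$ be
the unique $\ell$-periodic solution of
\begin{equation}\label{eq:U}
U''-U=\im\mu .
\end{equation}
(In \cite{Wolf12} the geodesic is vertical. That reverses the signs of
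$\mu$ and $U$ along $\g_0$, and has no effect on the next statement.)

\begin{thm}[Wolf {\cite[Theorem 1.1]{Wolf12}}]\label{thm:main}
Set $u=-2(\Delta-2)^{-1}\dfrac{|\Phi|^2}{g_0^2}$. Then
\begin{align}
\ell''(0)&=\int_{\g_0}u\,ds+\int_{\g_0}(U'^2+U^2)\,ds
\label{eq:energy}\\
&=\int_{\g_0}u\,ds+\iint_{\g_0\times\g_0}\im\mu(p)\,
\frac{\cosh(d(p,q)-\frac\ell2)}{2\sinh\frac\ell2}\,
\im\mu(q)\,ds(p)\,ds(q).
\label{eq:kernel}
\end{align}
\end{thm}

\subsection{The Method and Earlier Work.}
The shortest earlier derivation we know is Wolf's own. It expands the
metric using the Bochner equation for harmonic maps, and relies on
earlier work \cite{Ahl61,Wolf89} for the fact that the resulting path
is a Weil-Petersson geodesic to second order. It then writes
$\ell''(0)$ as a \emph{difference} of two nonnegative terms, one due
to the metric and one due to the motion of the geodesic. The main work
is to compare them. One differentiates Christoffel symbols to obtain
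an inhomogeneous Jacobi equation, constructs a normalized primitive of
its solution, and integrates by parts until the negative term cancels.

In our argument no negative term arises. We show directly that for the
curve obtained by displacing $\g_0$ by $tV$ in the normal direction,
with $V$ \emph{arbitrary}, the second derivative of length is
\begin{equation}\label{eq:preview}
\int_{\g_0}\big[u+V^2+(V'+\im\mu)^2\big]\,ds .
\end{equation}
Geodesics minimize length, so $\ell''(0)$ is the minimum of
\eqref{eq:preview} over $V$, and this minimum is found by completing a
square. We need no harmonic maps and no second variation formula, and
we use nothing about the motion of the geodesic except that it is
$O(t)$.

The two preparatory lemmas of Section~\ref{sec:metrics} are known, and
we include short proofs so that nothing is assumed about
Weil-Petersson geodesics. The expansion in Lemma~\ref{lem:metric} is
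equivalent to those of Wolpert \cite{Wlp86} and Wolf \cite{Wolf89}. We
obtain it from the standard formula for the curvature of a metric
deformed by a Codazzi tensor (see \cite{Lab92}), as does Smith
\cite[Lemma 5.1.1]{Smi20}. Lemma~\ref{lem:normal} is due to Ahlfors
\cite{Ahl61}. Our proof of it rests on the description of the
Weil-Petersson metric as a quotient of an $L^2$ metric, for which see
also \cite{Tro92}. The function $U$ and the kernel in
\eqref{eq:kernel} are Wolf's, and the choice of the strip as a model
follows Wolpert \cite{Wlp08}. Our contribution is the direct route to
\eqref{eq:preview} and from there to the formula.

There are several related computations. Wolpert \cite{Wlp87,Wlp08}
computes the Hessian using Eichler integrals and Fourier series, and
Axelsson and Schumacher \cite{AS12} compute the complex Hessian using
families of K\"ahler-Einstein metrics. The second variation of the
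energy of harmonic maps is treated by Yamada \cite{Yam99} and by Kim,
Wan and Zhang \cite{KWZ18}, and, for maps from graphs, by Kajigaya and
Tanaka \cite{KT19}.

\subsection{Organization of the paper.}
Part 1 is the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:metrics} describes the deformed metrics,
Section~\ref{sec:curve} establishes \eqref{eq:preview}, and
Section~\ref{sec:geodesic} minimizes it. Part 2, which is not needed
for the theorem, uses \eqref{eq:preview} to recover two known
estimates.

\part{A derivation of the formula}

We use only the following foundational facts about $\ST(S)$; see
\cite{IT92}. A Beltrami differential $\nu$ on a hyperbolic surface,
with $\sup|\nu|<1$, defines the conformal structure
$|dz+\nu\,d\bar z|^2$, and so a point of $\ST(S)$ that depends
smoothly on $\nu$. The derivative of this map at $\nu=0$ identifies
the tangent space with the harmonic Beltrami differentials, and sends
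$\nu$ to its orthogonal projection $[\nu]$ onto them, in $L^2$ of
hyperbolic area. The Weil-Petersson metric is the smooth Riemannian
metric given by the $L^2$ norm of the harmonic representative. Thus
\begin{equation}\label{eq:quotient}
\|[\nu]\|_{WP}\le\|\nu\|_{L^2},\qquad
\text{with equality if $\nu$ is harmonic.}
\end{equation}

We compute in the universal cover of $(S,g_0)$, taken to be the strip
\[
\{z=x+iy:\ |y|<\pi/2\},\qquad g_0=\sec^2y\,|dz|^2,\qquad
dA=\sec^2y\,dx\wedge dy .
\]
We arrange that $\g_0$ lifts to the real axis, with $s=x$ and deck
transformation $z\mapsto z+\ell$. Then $\Phi=\vp(z)\,dz^2$ with $\vp$
holomorphic and $\ell$-periodic, and $\mu=\bar\vp\cos^2y$.
Self-intersections of $\g_0$ play no role in the strip.

\section{The hyperbolic metrics along a line of Beltrami
differentials}\label{sec:metrics}

For small real $t$, the metric $h_t=g_0|dz+t\mu\,d\bar z|^2$ on $S$
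has area form $(1-t^2|\mu|^2)\,dA$. On the strip, $h_t=|\eta_t|^2$,
where
\begin{equation}\label{eq:eta}
\eta_t=\sec y\,dz+t\cos y\;\overline{\vp\,dz}.
\end{equation}
Let $g_t=e^{2f_t}h_t$ be the hyperbolic metric conformal to $h_t$.

\begin{lem}\label{lem:metric}
The function $f_t$ is smooth in $t$, and $f_t=\frac12t^2u+O(t^3)$.
\end{lem}

\begin{proof}
Recall Cartan's structure equations: if $\omega$ is a real one-form
with $d\eta=i\omega\wedge\eta$, then $d\omega$ is the curvature of
$|\eta|^2$ times its area form. Since $\vp\,dz$ is closed,
\[
d\eta_t=\tan y\,(\sec y-t\bar\vp\cos y)\,dy\wedge dx
=i\tan y\,dx\wedge\eta_t .
\]
So $\omega=\tan y\,dx$ for every $t$. As $d\omega=-dA$, the curvature
of $h_t$ is $-(1-t^2|\mu|^2)^{-1}$. The condition that $e^{2f_t}h_t$
have curvature $-1$ therefore reads
\[
\Delta_{h_t}f_t=e^{2f_t}-(1-t^2|\mu|^2)^{-1}\qquad\text{on }S.
\]
We have $f_0=0$, and the linearization $\Delta-2$ is invertible from
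$C^{k+2,\alpha}(S)$ to $C^{k,\alpha}(S)$ for each $k$. The implicit
function theorem gives the smoothness. Differentiating once at $t=0$
gives $(\Delta-2)\dot f=0$, so $\dot f=0$. Differentiating twice then
gives $(\Delta-2)\ddot f=-2|\mu|^2$, so $\ddot f=u$.
\end{proof}

\begin{lem}\label{lem:normal}
The path $[g_t]$ agrees with $\Gamma(t)$ to second order at $t=0$.
\end{lem}

\begin{proof}
By the inverse function theorem, the small harmonic Beltrami
differentials on $(S,g_0)$ form a chart for $\ST(S)$. In this chart,
$[g_t]$ is the line $t\mu$. Fix a harmonic $\nu$, and let $N(t)$ be
the squared Weil-Petersson norm of the coordinate vector $\nu$ at the
point $t\mu$. With $\zeta=dz+t\mu\,d\bar z$ we have
\[
dz+(t\mu+\epsilon\nu)\,d\bar z
=\zeta+\epsilon\nu\,\frac{\bar\zeta-t\bar\mu\zeta}{1-t^2|\mu|^2}.
\]
Hence that vector is represented on $(S,g_t)$ by a Beltrami
differential of modulus $|\nu|/(1-t^2|\mu|^2)$. The area form of $g_t$
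is $e^{2f_t}(1-t^2|\mu|^2)\,dA$, so \eqref{eq:quotient} and
Lemma~\ref{lem:metric} give
\[
N(t)\le\int_S\frac{|\nu|^2e^{2f_t}}{1-t^2|\mu|^2}\,dA=N(0)+O(t^2).
\]
This holds for both signs of $t$, so $N'(0)=0$. Since $\mu$ and $\nu$
are arbitrary, all first derivatives of the metric tensor vanish at
the origin of the chart. The geodesic equation then gives
$\Gamma(t)=t\mu+O(t^3)$.
\end{proof}

\section{The length of a nearby curve}\label{sec:curve}

Let $V$ be a real $\ell$-periodic $C^1$ function. For small $t$, the
graph $y=tV(x)$, $0\le x\le\ell$, projects to a closed curve in
$[\g]$. Denote its $g_t$-length by $L(t,V)$, and set
\[
Q(V)=\int_0^\ell\big[V^2+(V'+\im\mu)^2\big]\,dx .
\]
Here and below, $\mu$ and $u$ are evaluated on the real axis, where
$\mu=\bar\vp$.

\begin{prop}\label{prop:length}
Uniformly for $V$ in a bounded subset of $C^1$,
\[
L(t,V)=\ell+t\int_0^\ell\re\mu\,dx
+\frac{t^2}2\Big(\int_0^\ell u\,dx+Q(V)\Big)+O(t^3).
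\]
\end{prop}

\begin{proof}
On the graph, $dz=(1+itV')\,dx$, while $\sec y=1+\frac12t^2V^2+O(t^4)$
and $\cos y=1+O(t^2)$. By \eqref{eq:eta} we may write
$\eta_t=(1+w)\,dx$ there, where $w=O(t)$ and
\[
(\re w)\,dx=t\re(\vp\,dz)+\tfrac12t^2V^2dx+O(t^3),\qquad
\im w=t(V'+\im\mu)+O(t^2).
\]
Now $|1+w|=1+\re w+\frac12(\im w)^2+O(|w|^3)$, and on the graph
$e^{f_t}=1+\frac12t^2u(x)+O(t^3)$ by Lemma~\ref{lem:metric}. So the
element of $g_t$-arclength is
\[
e^{f_t}|\eta_t|=dx+t\re(\vp\,dz)
+\tfrac12t^2\big[u+V^2+(V'+\im\mu)^2\big]\,dx+O(t^3).
\]
By Cauchy's theorem and periodicity, the integral of $\vp\,dz$ over
the graph equals its integral over $[0,\ell]$. Integrating gives the
result.
\end{proof}

\section{The length of the geodesic}\label{sec:geodesic}

\subsection{Completing the square}
Given $V$, put $W=V+U'$. Then $V=W-U'$, and $V'+\im\mu=W'-U$ by
\eqref{eq:U}. The cross terms in $(W-U')^2+(W'-U)^2$ add up to
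$-2(WU)'$, which integrates to zero. Hence
\begin{equation}\label{eq:square}
Q(V)=\int_0^\ell(U'^2+U^2)\,dx+\int_0^\ell(W'^2+W^2)\,dx .
\end{equation}
Thus $\min Q=\int_0^\ell(U'^2+U^2)\,dx$, attained at $V=-U'$.

\begin{proof}[Proof of \eqref{eq:energy}]
We first check that the $g_t$-geodesic is one of the curves of
Section~\ref{sec:curve}. Consider the Euler-Lagrange equation for the
$g_t$-length of an $\ell$-periodic graph $y=y(x)$. At $t=0$ the
Lagrangian is $\sec y\sqrt{1+y'^2}$. So $y=0$ is a solution, and the
linearization there is $y\mapsto y-y''$, which is invertible from
periodic $C^2$ functions to periodic $C^0$ functions. The implicit
function theorem gives solutions $y_t$ depending smoothly on $t$, with
$y_0=0$. Write $y_t=tV_t$, so that $V_t$ is bounded in $C^1$. The
graph of $y_t$ projects to a closed $g_t$-geodesic in $[\g]$. Since
$g_t$ is hyperbolic, this is the shortest curve in its class, and so
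\[
L(t,V_t)=\ell_\g(g_t)\le L(t,-U').
\]
Apply Proposition~\ref{prop:length} to both ends, and use
$Q(V_t)\ge\min Q=Q(-U')$. We obtain
\begin{equation}\label{eq:taylor}
\ell_\g(g_t)=\ell+t\int_{\g_0}\re\mu\,ds
+\frac{t^2}2\Big(\int_{\g_0}u\,ds+\min Q\Big)+O(t^3).
\end{equation}
By Lemma~\ref{lem:normal}, the smooth function $\ell(t)$ has the same
expansion. This proves \eqref{eq:energy}.
\end{proof}

\begin{remark}
The linear term of \eqref{eq:taylor} is the classical first variation
formula $d\ell_\g(\mu)=\int_{\g_0}\re\mu\,ds$; compare \cite{Gar75}.
\end{remark}

\subsection{The kernel}
Let $G$ be the even $\ell$-periodic function given on $[0,\ell]$ by
$G(s)=\cosh(s-\frac\ell2)/(2\sinh\frac\ell2)$. Away from $s=0$ we have
$G''=G$, and at $s=0$ the derivative $G'$ jumps by $-1$. So
$G''-G=-\delta_0$ on the circle, and $U=-G*\im\mu$. Integrating by
parts,
\[
\int_{\g_0}(U'^2+U^2)\,ds=-\int_{\g_0}U\im\mu\,ds
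=\iint_{\g_0\times\g_0}\im\mu(p)\,G(p-q)\,\im\mu(q)\,ds(p)\,ds(q).
\]
Since $G(p-q)=G(d(p,q))$, this is \eqref{eq:kernel}, and the proof of
Theorem~\ref{thm:main} is complete.\qed

\medskip
Because $U^\Phi$ is real-linear in $\Phi$, polarizing
\eqref{eq:energy} gives the bilinear form of the theorem, also due to
Wolf.

\begin{cor}
For holomorphic quadratic differentials $\Phi$ and $\Psi$,
\begin{align*}
\Hess\ell_\g\Big[\frac{\bar\Phi}{g_0},\frac{\bar\Psi}{g_0}\Big]
&=\int_{\g_0}-2(\Delta-2)^{-1}\frac{\re\Phi\bar\Psi}{g_0^2}\,ds\\
&\qquad+\int_{\g_0}\big[(U^\Phi)'(U^\Psi)'+U^\Phi U^\Psi\big]\,ds.
\end{align*}
\end{cor}

\part{Applications of the minimum formula}

\section{An upper bound and the convexity of $\ell^{\frac12}$}

By \eqref{eq:taylor}, $\ell''(0)=\int_{\g_0}u\,ds+\min Q$. The maximum
principle gives $0\le u\le\max_S|\mu|^2$. Taking $V=0$ as a test
function, we recover the upper bound of \cite{Wolf12}:
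\[
\ell''(0)\le\int_{\g_0}\big[u+(\im\mu)^2\big]\,ds
\le\ell\,\Big(\max_S|\mu|^2+\max_{\g_0}(\im\mu)^2\Big).
\]
For a lower bound we follow Wolf's idea of averaging over curves
parallel to $\g_0$, here with an explicit comparison function.

\begin{cor}[Wolpert \cite{Wlp08}]
We have $2\ell\,\ell''(0)\ge d\ell_\g(\mu)^2+3\,d\ell_\g(i\mu)^2$. In
particular, $\ell_\g^{1/2}$ is convex along Weil-Petersson geodesics.
\end{cor}

\begin{proof}
Let $c$ be the mean of $\mu$ on $\g_0$, so that
$d\ell_\g(\mu)=\ell\re c$ and $d\ell_\g(i\mu)=-\ell\im c$. Since $V'$
has mean zero, the Cauchy-Schwarz inequality gives
$Q(V)\ge\ell(\im c)^2$ for every $V$.

Let $m(y)\ge0$ be the mean of $u$ on the horizontal line at height $y$.
By Cauchy's theorem, $\vp$ has mean $\bar c$ on every such line.
Averaging the equation $(\Delta-2)u=-2|\vp|^2\cos^4y$ therefore gives
\[
\cos^2y\;m''-2m\le-2|c|^2\cos^4y .
\]
The function $m_0=\frac12|c|^2\cos^2y$ satisfies this with equality
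and tends to zero as $y\to\pm\pi/2$. If $m-m_0$ were negative
somewhere, it would have a negative interior minimum, contradicting
the differential inequality. So
$\int_{\g_0}u\,ds=\ell\,m(0)\ge\frac12\ell|c|^2$.

Adding the two bounds yields
$2\ell\,\ell''(0)\ge\ell^2\big[(\re c)^2+3(\im c)^2\big]$, as claimed.
Convexity follows because
$(\ell^{1/2})''=(2\ell\ell''-\ell'^2)/(4\ell^{3/2})$.
\end{proof}

\end{document}
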